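\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bf Sharp logarithmic stability for an anisotropic inclusion in the Schr\"odinger equation from local Cauchy data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the recovery of an inclusion in a known anisotropic body from the local Cauchy data of a Schr\"odinger type equation. For inclusions of class $C^{k,\alpha}$, we prove that an error $\epsilon$ in the data produces an error of at most $C|\log\epsilon|^{-(k+\alpha)}$ in the Hausdorff distance, and that this exponent cannot be improved. The material of the inclusion may be unknown and fully anisotropic, provided that it has a matching smoothness and a visible jump. In particular, the optimal modulus of continuity in the theorem of Foschiatti and Sincich is $|\log\epsilon|^{-2}$.
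\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge3$, be a bounded domain containing an unknown inclusion $D$, and consider the equation
\begin{equation}\label{main}
\dv(\sigma\nabla u)+qu=0\quad\text{in }\Omega,\qquad
\sigma=\sigma_b+(\sigma_D-\sigma_b)\chi_D,\quad q=q_b+(q_D-q_b)\chi_D .
\end{equation}
The background matrix $\sigma_b$ and the background potential $q_b$ are known. The data are the Cauchy data, on a portion $\Sigma$ of $\p\Omega$, of the solutions which vanish on the rest of the boundary. We ask at which rate these data determine $D$.

For the isotropic conductivity equation, uniqueness is due to Isakov \cite{Is}; see Kwon \cite{Kw} for anisotropic inclusions. Alessandrini and Di Cristo \cite{ADC} proved that two inclusions whose data differ by $\epsilon$ satisfy
\begin{equation}\label{old}
d_H(\p D_1,\p D_2)\le C|\log\epsilon|^{-\eta}.
\end{equation}
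The work closest to ours is that of Foschiatti and Sincich \cite{FS}. They obtain \eqref{old} for equation \eqref{main} with no spectral condition, for $C^2$ inclusions, a flat portion $\Sigma$, and Lipschitz coefficients $\sigma_b=a_bA$, $\sigma_D=a_DA$ with $a_b,a_D$ scalar. Estimates of the same form are known for other anisotropic conductors \cite{DCRe}, for elastic bodies \cite{ADMR} and, most recently, for time-harmonic elastic waves \cite{FMRS}. The exponent $\eta$ given by this method is an unspecified small number, which comes from iterating the three spheres inequality in a cone. Better rates are known for finite dimensional families, such as polyhedra \cite{ABFV}.

In the opposite direction, Di Cristo and Rondi \cite{DCR} used the entropy method of Mandache \cite{Ma} to show that, for $C^m$ inclusions, \eqref{old} forces $\eta\le 2mn/(n-1)$. For the recovery of a smooth potential, exponents which grow with the smoothness were obtained by Novikov \cite{No}.

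We determine the best exponent for the inclusion problem. For inclusions of class $C^{k,\alpha}$ it is
\[
\eta=k+\alpha .
\]
To our knowledge this is new even for isotropic piecewise constant conductivities and full data. We also remove from \cite{FS} the flatness of $\Sigma$, the connectedness of $D$ and the proportionality of $\sigma_D$ to $\sigma_b$. The jump $\sigma_D-\sigma_b$ need not have a sign. The constant $C$ depends only on the a priori data, but it is obtained by compactness and is not explicit.

As in \cite{ADC,FS}, we compare an upper and a lower bound for the difference $f$ of two Green functions. Both bounds have to be proved without any loss.
\begin{enumerate}[i)]
\item We show that, at distance $r$ from the inclusions, $f$ is smaller than its own weighted norm by a factor of order $\epsilon^{cr}$. The chain of balls in a cone is replaced by a chain of nearly tangent balls, for which the three spheres exponents differ from $1/2$ by summable errors. For the Laplacian in $C^{1,1}$ domains, a nearly optimal continuation estimate was proved by Bourgeois \cite{Bo} with Carleman inequalities. Continuing $f$ in one variable after the other would give only $\epsilon^{cr^2}$. We avoid this by the duality between unique continuation and Runge approximation, used quantitatively by R\"uland and Salo \cite{RS}.

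\item We show that, if the inclusions are at distance $d$, there is a scale $r\ge cd^{1/(k+\alpha)}$ at which $f$ is comparable to that weighted norm. The sources are thus placed at a distance much \emph{larger} than $d$, whereas in \cite{ADC,FS} they are placed at a distance smaller than $d$. The proof is a blow-up argument in the style of Simon \cite{Si}. In the limit, a displacement of the interface has a symbol of order one, while a change of material has order at most zero, so the two cannot cancel. This step uses ideas from boundary determination \cite{KV,LU}.

\item We prove optimality by comparing an inclusion having an $m$-fold rotational symmetry with its rotation by half a period. Oscillating boundaries were used for a planar problem by Alessandrini \cite{Al}.
\end{enumerate}

Section \ref{S2} contains the assumptions and the statements. In Section \ref{S3} the stability estimate is deduced from the two bounds for $f$, which are proved in Section \ref{S4}. Section \ref{S5} is devoted to optimality.

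\section{Main Result}\label{S2}

\subsection{Notation and definitions}

We write $x=(x',x_n)$ and $\nabla=(\nabla',\p_n)$. Balls in $\R^n$ and $\R^{n-1}$ are denoted by $B_r(x)$ and $B'_r(x')$, and the centre is omitted when it is the origin. Solutions are complex valued, and $\langle F,F'\rangle=\int FF'$ is bilinear. Elements of $L^2(X)$ are extended by zero outside $X$, and $\|F\|$ is the $L^2$ norm. Throughout,
\[
k\ge1\text{ is an integer},\qquad 0<\alpha\le1,\qquad s=k+\alpha .
\]

\begin{definition}
An open set $X$ is of class $C^{k,\alpha}$ with constants $r_0,L$ if, for each $P\in\p X$, there are Cartesian coordinates centred at $P$ in which
\[
X\cap B_{r_0}=\{x\in B_{r_0}:x_n<\varphi(x')\},
\]
where $\varphi(0)=0$, $\nabla\varphi(0)=0$ and $\|\varphi\|_{C^{k,\alpha}(B'_{r_0})}\le L$. It is of Lipschitz class if we only require $\varphi(0)=0$ and $|\nabla\varphi|\le L$.
\end{definition}

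For a symmetric matrix $S$ and $\nu,\xi\in\R^n$ we set
\[
Q_S(\nu;\xi)=(S\nu\cdot\nu)(S\xi\cdot\xi)-(S\nu\cdot\xi)^2 .
\]
This quantity does not change if a multiple of $\nu$ is added to $\xi$. Its square root is the symbol of the Dirichlet-to-Neumann map of a half-space with unit normal $\nu$ and conductivity $S$.

\subsection{A priori information}\label{apriori}

\begin{enumerate}[i)]
\item \textit{Domain.} $\Omega\subset\R^n$, $n\ge3$, is a bounded domain of Lipschitz class with constants $r_0,L$, and $|\Omega|\le Nr_0^n$.

\item \textit{Accessible portion.} $\Sigma\subset\p\Omega$ is relatively open and contains $\p\Omega\cap B_{r_0}(P_\Sigma)$ for some $P_\Sigma\in\p\Omega$.

\item \textit{Inclusions.} For $i=1,2$, $D_i\subset\Omega$ is a nonempty open set of class $C^{k,\alpha}$ with constants $r_0,L$. Moreover $\dist(D_i,\p\Omega)\ge\delta_0$, and $\Omega\setminus\overline{D_i}$ is connected.

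\item \textit{Parameters.} The matrices $\sigma_b,\sigma_{D_1},\sigma_{D_2}$ are real and symmetric, with eigenvalues in $[\bar\lambda^{-1},\bar\lambda]$ and Lipschitz constant at most $E$. The functions $q_b,q_{D_1},q_{D_2}$ are real, measurable and bounded by $E$. Without loss of generality, all of them are defined on $\R^n$. If $\nu$ is the unit normal to $\p D_i$ at $x$, then
\begin{equation}\label{visible}
\max_{|\xi|=1}\big|Q_{\sigma_{D_i}(x)}(\nu;\xi)-Q_{\sigma_b(x)}(\nu;\xi)\big|\ge\eta_0>0\qquad\text{for all }x\in\p D_i .
\end{equation}

\item \textit{Material of the inclusions.} At least one of the following holds:
\begin{enumerate}[(a)]
\item for $i=1,2$, $\|\sigma_{D_i}\|_{C^{k-1,\alpha}}\le E$ and, if $k\ge3$, $\|q_{D_i}\|_{C^{k-3,\alpha}}\le E$;
\item $\sigma_{D_1}=\sigma_{D_2}$ and $q_{D_1}=q_{D_2}$.
\end{enumerate}
\end{enumerate}
The \emph{a priori data} are $n,k,\alpha,r_0,L,N,\delta_0,\bar\lambda,E,\eta_0$. They control the diameter of $\Omega$. We denote by $\sigma_i,q_i$ the coefficients in \eqref{main} for $D=D_i$.

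\begin{remark}\label{compare}
If $s\le2$, then (a) follows from iv) after enlarging $E$, so that v) is no restriction. If $\sigma_b=a_bA$ and $\sigma_D=a_DA$, the difference in \eqref{visible} is $(a_D^2-a_b^2)Q_A(\nu;\xi)$. Hence the hypotheses of \cite{FS} imply ours with $k=\alpha=1$.
\end{remark}

\begin{remark}
The role of the tangential form $Q$ at anisotropic interfaces is known, see \cite{AdHG,AdHGS2}. Condition \eqref{visible} cannot be weakened to $|\sigma_D-\sigma_b|\ge\eta_0$, because of Tartar's change of variables. Indeed, let $q=0$, $\sigma_b=I$, and let $D$ be a ball. Let $\sigma_D$ be the push-forward of $I$ under a radial diffeomorphism of $\overline D$ which fixes $\p D$ and has radial derivative $2$ there. On $\p D$ the eigenvalues of $\sigma_D$ are $1/2$ and $2$, and yet the Cauchy data are those of the body without inclusion.
\end{remark}

\subsection{Local Cauchy data and the main result}

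Let $H^{1/2}_{00}(\Sigma)$ be the closure in $H^{1/2}(\p\Omega)$ of the functions with compact support in $\Sigma$. Let $\mathcal H$ be the Hilbert product of this space and its dual. The \emph{local Cauchy data} $\CC_i\subset\mathcal H$ consist of the pairs $(u|_{\p\Omega},\sigma_i\nabla u\cdot\nu|_\Sigma)$, where $u\in H^1(\Omega)$ solves $\dv(\sigma_i\nabla u)+q_iu=0$ and $u|_{\p\Omega}\in H^{1/2}_{00}(\Sigma)$. Following \cite{AdHGS,FS}, we measure the error by the aperture
\[
d(\CC_1,\CC_2)=\max_{i\ne j}\ \sup_{X\in\CC_i,\ \|X\|_{\mathcal H}\le1}\ \inf_{Y\in\CC_j}\|X-Y\|_{\mathcal H}.
\]
When the local Dirichlet-to-Neumann maps exist, this number is at most the norm of their difference.

\begin{theorem}\label{thm}
Under the assumptions of Subsection \ref{apriori}, let $\epsilon\in(0,1)$ and suppose that $d(\CC_1,\CC_2)\le\epsilon$. Then
\begin{equation}\label{stability}
d_H(\p D_1,\p D_2)\le C\,|\log\epsilon|^{-(k+\alpha)},
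\end{equation}
where $C$ depends only on the a priori data.
\end{theorem}

\begin{theorem}\label{thmopt}
Let $\Omega=B_1$, $\sigma_b=I$, $\sigma_{D_i}=2I$ and $q_b=q_{D_i}=0$. Let $\Sigma$ be any nonempty open portion of $\p\Omega$, possibly the whole boundary. There is $c>0$ such that, for every small $\epsilon>0$, there are smooth star-shaped inclusions $D_1,D_2$, satisfying iii) with constants independent of $\epsilon$, for which
\[
d(\CC_1,\CC_2)\le\epsilon,\qquad d_H(\p D_1,\p D_2)\ge c\,|\log\epsilon|^{-(k+\alpha)} .
\]
\end{theorem}

For $k=\alpha=1$ these inclusions are uniformly of class $C^2$. By Remark \ref{compare}, the optimal modulus under the hypotheses of \cite{FS} is therefore $|\log\epsilon|^{-2}$.

\section{Proof of Theorem \ref{thm}}\label{S3}

We first enlarge the domain. Put $r_1=\frac14\min\{r_0,\delta_0\}$ and
\[
\Omega_0=\Omega\cup B_{2r_1}(P_\Sigma),\qquad \Omega_1=\Omega\cup B_{r_1}(P_\Sigma),\qquad \G=\Omega_1\setminus(\overline{D_1}\cup\overline{D_2}).
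\]
Fix a ball $B^\sharp\subset B_{r_1/2}(P_\Sigma)\setminus\overline\Omega$, with centre $P_0$ and radius depending only on the a priori data. Notice that $\Omega_0\setminus\Omega_1$ also contains a ball.

\subsection{Metric Lemmas}

If $X$ is a bounded domain of Lipschitz class, then $\{x\in X:\dist(x,\p X)>t\}$ is connected for all $t$ below a threshold depending only on the Lipschitz constants \cite[Proposition 5.5]{ARRV}. We apply this to $X=\Omega\setminus\overline{D_i}$, and reach $P_0$ along a segment in $B_{r_1/2}(P_\Sigma)$. We obtain $t_1\in(0,r_1/2)$, depending only on the a priori data, with the following property.
\begin{itemize}
\item[$(*)$] If $t\le t_1$, $x\in\Omega$ and $\dist(x,\p\Omega\cup\overline{D_i})>t$, then $x$ is joined to $P_0$ by a path whose $t$-neighbourhood lies in $\Omega_1\setminus\overline{D_i}$.
\end{itemize}

An affine change of variables $x=P+J\tilde x$ preserves the form of the equation, with new coefficients $\tilde\sigma=|\det J|J^{-1}\sigma J^{-t}$ and $\tilde q=|\det J|q$. After such a change we keep the same names for all sets and coefficients.

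\begin{definition}\label{local}
The two media are in \emph{local position}, with constants $K\ge1$ and $\rho,\tau>0$ such that $K\rho^\alpha\le1/2$, if the following holds after an affine change of variables with $|J|,|J^{-1}|\le K$.
\begin{itemize}
\item[(L1)] $B_\rho\subset\Omega$ and $\sigma_b(0)=I$. There are functions $\varphi_1,\varphi_2$ with $\|\varphi_i\|_{C^{k,\alpha}(B'_\rho)}\le K$, $\varphi_1(0)=0$ and $\nabla\varphi_1(0)=0$, such that $\G\cap B_\rho$ is the part of $B_\rho$ above both graphs. In $B_\rho$,
\[
(\sigma_i,q_i)=(\sigma_b,q_b)\ \text{ if }x_n>\varphi_i(x'),\qquad (\sigma_i,q_i)=(S_i,V_i)\ \text{ if }x_n<\varphi_i(x').
\]
The pairs $(S_i,V_i)$ satisfy the ellipticity, Lipschitz and $L^\infty$ bounds of iv), and one of (a), (b), with constant $K$.
\item[(L2)] With $\psi=\varphi_1-\varphi_2$ and $d=|\psi(0)|$, one has $|\psi|\le Kd$ in $B'_\rho$.
\item[(L3)] The symmetric $(n-1)\times(n-1)$ matrices $Q_i$ defined by $Q_i\xi\cdot\xi=Q_{S_i(0)}(e_n;(\xi,0))$ satisfy $|Q_1-I|\ge1/K$.
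\item[(L4)] $P_0$ is joined to $\frac\rho2e_n$ by a path whose $\tau$-neighbourhood lies in $\G$.
\end{itemize}
\end{definition}

Given $P\in\p D_1$, take $J=\mu\,\sigma_b(P)^{1/2}O$. Since $n\ge3$, we can choose $\mu>0$ so that $\tilde\sigma_b(0)=I$. We choose the orthogonal matrix $O$ so that the outer normal to $D_1$ at the origin becomes $e_n$. We call these the \emph{normalized coordinates at $P$}. In these coordinates (L3) follows from \eqref{visible}, because
\[
Q_{\tilde\sigma}(J^t\nu;J^t\xi)=|\det J|^2Q_\sigma(\nu;\xi).
\]

In the next two lemmas $\delta=d_H(\overline{D_1},\overline{D_2})$, and the indices $1,2$ may have to be exchanged.

\begin{lemma}\label{far}
Let $k=1$ and $\delta>t>0$. Then the media are in local position with $d=0$ and $Q_2=I$. The constants depend only on $t$ and on the a priori data.
\end{lemma}

\begin{proof}
We may assume that $t\le t_1$, and that some $x\in\overline{D_1}$ satisfies $\dist(x,D_2)>t$. Follow the path from $P_0$ to $x$ given by $(*)$ with $i=2$, and stop at the first point $z$ with $\dist(z,D_1)=t/4$. The $t/4$-neighbourhood of this part of the path lies in $\G$. The ball $B_{t/4}(z)$ touches $\p D_1$ at a point $P$ with $\dist(P,D_2)\ge3t/4$.

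In the normalized coordinates at $P$, this ball is an ellipsoid tangent to $\{x_n=0\}$ at the origin. For small $\rho$ it contains $B_{\rho/2}(\frac\rho2e_n)$, and (L4) follows by convexity. Also, $B_\rho$ does not meet $\overline{D_2}$. Let $\varphi_1$ describe $\p D_1$, and take $\varphi_2=\varphi_1$, $(S_1,V_1)=(\sigma_{D_1},q_{D_1})$ and $(S_2,V_2)=(\sigma_b,q_b)$. Condition (a) holds because $k=1$.
\end{proof}

The second lemma is a variant of \cite[Proposition 3.6]{ABRV}.

\begin{lemma}\label{near}
There is $t_0>0$ such that, if $\delta\le t_0$, the media are in local position and
\[
C^{-1}d\le d_H(\p D_1,\p D_2)\le C\min\{d,\delta\}.
\]
All the constants depend only on the a priori data.
\end{lemma}

\begin{proof}
Let $P\in\p D_1$ satisfy $\dist(P,\p D_2)=d_H(\p D_1,\p D_2)=:d_*$. If $B_{d_*}(P)$ does not meet $D_2$, then $d_*\le\delta$. Otherwise this ball lies in $D_2$, and it contains a point at distance at least $c\min\{d_*,r_0\}$ from $D_1$. In both cases $d_*\le C\delta$, if $t_0$ is small.

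Let $P_2\in\p D_2$ be nearest to $P$. In $B_{\sqrt\delta}(P)$, each $D_i$ agrees up to a layer of width $C\delta^{(1+\alpha)/2}$ with its tangent half-space, at $P$ and $P_2$ respectively. Since the two sets are at distance $\delta$, their outer normals at these points differ by at most $C\delta^{\alpha/2}$.

Use the normalized coordinates at $P$, and take first $\rho$ and then $t_0$ small. By the implicit function theorem, both sets are subgraphs in $B_{4\rho}$ of functions $\varphi_i$ with bounded $C^{k,\alpha}$ norms and $|\nabla\varphi_i|\le1$. This gives (L1) with $(S_i,V_i)=(\sigma_{D_i},q_{D_i})$. For $|x'|<\rho$, the distance of $(x',\varphi_1(x'))$ from $\p D_2$ is comparable to $|\psi(x')|$. Hence $|\psi|\le Cd_*$ and $|\psi(0)|\ge cd_*$, which gives (L2) and the stated inequalities.

Finally, apply $(*)$ with $i=1$ to the point with coordinates $\frac\rho2e_n$, with $t$ depending on $\rho$. If $t_0<t/2$, the $t/2$-neighbourhood of the path avoids $\overline{D_2}$ as well. This is (L4).
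\end{proof}

\subsection{Proof of Theorem \ref{thm}}

To avoid eigenvalues we add an absorbing term outside $\Omega$. It plays the role of the complex Robin condition in \cite{AdHGS,FS}. Set
\[
a_i(u,v)=\int_{\Omega_0}\sigma_i\nabla u\cdot\nabla v-\big(q_i+\ii\chi_{\Omega_0\setminus\Omega_1}\big)uv .
\]

\begin{lemma}\label{green}
For every $F\in H^{-1}(\Omega_0)$ there is a unique $G_iF\in H^1_0(\Omega_0)$ such that $a_i(G_iF,v)=\langle F,v\rangle$ for all $v\in H^1_0(\Omega_0)$. The operator $G_i$ is symmetric, and $\|G_iF\|_{H^1}\le C\|F\|_{H^{-1}}$. If $d(\CC_1,\CC_2)\le\epsilon$, the bilinear form
\[
f(F,F')=\langle (G_1-G_2)F,F'\rangle
\]
satisfies
\begin{equation}\label{data}
|f(F,F')|\le C\epsilon\,\|F\|\,\|F'\|\qquad\text{for }F,F'\in L^2(B^\sharp).
\end{equation}
Here $C$ depends only on the a priori data.
\end{lemma}

Suppose now that the media are in local position, and use the coordinates of Definition \ref{local}. Lemma \ref{green} remains valid in these coordinates. Whenever the media are assumed to be in local position, constants may depend on $K,\rho,\tau$ and on the a priori data. For $r>0$ put
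\[
U_r=B_r(3re_n),\qquad \mu_r(x)=(1+|x|/r)^{s+3}.
\]
We compare a local and a weighted norm of $f$:
\begin{align*}
m_r&=\sup\{|f(F,F')|:\ F,F'\in L^2(U_r),\ \|F\|,\|F'\|\le1\},\\
M_r&=\sup\{|f(F,F')|:\ F,F'\in L^2(\G),\ \|\mu_rF\|,\|\mu_rF'\|\le1\}.
\end{align*}

\begin{proposition}\label{upper}
Let the media be in local position, and let $d(\CC_1,\CC_2)\le\epsilon$. There are constants $\bar r,c,C>0$ such that
\[
m_r\le CM\,(\epsilon/M)^{cr}
\]
whenever $0<r\le\bar r$, $Kd\le r$ and $M\ge\max\{M_r,\epsilon\}$.
\end{proposition}

\begin{proposition}\label{lower}
Let the media be in local position. There is a constant $C_1\ge K$ with the following property. If $h>0$ satisfies
\begin{equation}\label{hcond}
C_1d\le h\le \frac1{C_1},\qquad \frac dh+|Q_1-Q_2|\ge C_1\big(h^{s-1}+d^{1-1/s}\big),
\end{equation}
then there is $r\in[h,\bar r]$ such that $m_r\ge C_1^{-1}(M_r+r^{s+1})$.
\end{proposition}

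\begin{proof}[Proof of Theorem \ref{thm}]
We claim that, for media in local position,
\begin{equation}\label{key}
\text{\eqref{hcond} implies}\quad h\,|\log\epsilon|\le C_2 .
\end{equation}
If $\epsilon>h^{2s+2}$, this holds because $h|\log h|$ is bounded. Otherwise, take $r$ from Proposition \ref{lower} and set $M=M_r+r^{s+1}$. Then $M\ge h^{s+1}\ge\sqrt\epsilon$, and the two propositions give
\[
C_1^{-1}\le C(\epsilon/M)^{cr}\le C\epsilon^{ch/2}.
\]
This proves \eqref{key}.

Fix $t>0$ and suppose that $\delta>t$. The assumptions of the theorem imply those with $k$ replaced by $1$, so Lemma \ref{far} applies. It gives $d=0$ and $|Q_1-Q_2|\ge1/K$. Hence \eqref{hcond}, with $s=1+\alpha$, holds for some $h$ depending only on $t$ and the a priori data. By \eqref{key}, $\epsilon$ is bounded from below in terms of the same quantities. Thus $\delta\to0$ as $\epsilon\to0$, uniformly in the a priori class.

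Consequently, for $\epsilon$ below an a priori threshold $\epsilon_0$, Lemma \ref{near} applies and $d$ is as small as we wish. If $d=0$ there is nothing to prove. Otherwise choose
\[
h=\frac{d^{1/s}}{2C_1}.
\]
The first condition in \eqref{hcond} holds for small $d$, since $s>1$. The second holds because $d/h=2C_1d^{1-1/s}$ and $h^{s-1}\le d^{1-1/s}$. By \eqref{key},
\[
d_H(\p D_1,\p D_2)\le Cd\le C(2C_1C_2)^s|\log\epsilon|^{-s}.
\]
For $\epsilon\ge\epsilon_0$, estimate \eqref{stability} follows from the bound on the diameter of $\Omega$.
\end{proof}

\section{Proofs of technical propositions}\label{S4}

We use two known facts about equations with a Lipschitz, symmetric, uniformly elliptic leading coefficient and a bounded potential.

\smallskip
\noindent\textbf{Interior propagation of smallness} \cite[Theorem 5.1]{ARRV}. Let $u$ be a solution in a bounded open set $X$. Let $X'\subset X$ be a connected open set which contains $B_t(x_0)$ and satisfies $\dist(X',\p X)\ge t$. Then
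\begin{equation}\label{interior}
\|u\|_{L^2(X')}\le C\|u\|_{L^2(B_{2t}(x_0))}^{\vartheta_*}\|u\|_{L^2(X)}^{1-\vartheta_*},
\end{equation}
where $C$ and $\vartheta_*\in(0,1)$ depend only on $t$, $|X|$ and the bounds on the coefficients. In particular, the unique continuation property holds.

\smallskip
\noindent\textbf{Almost monotonicity of the frequency} \cite{GL}; see \cite[Section 3]{Ga} for this formulation. Let $v\not\equiv0$ be a real solution of $\dv(A\nabla v)=0$ in a ball centred at the origin, with $A(0)=I$. Set
\[
\mathcal I(t)=t^{1-n}\int_{\p B_t}\frac{Ax\cdot x}{|x|^2}\,v^2,\qquad
\mathcal N(t)=\frac{t^{2-n}}{\mathcal I(t)}\int_{B_t}A\nabla v\cdot\nabla v .
\]
There are $C,t_*>0$, depending only on the bounds on $A$, such that for $t\le t_*$
\begin{equation}\label{frequency}
\Big|\frac{\mathcal I'(t)}{\mathcal I(t)}-\frac{2\mathcal N(t)}t\Big|\le C,\qquad e^{Ct}\mathcal N(t)\text{ is nondecreasing}.
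\end{equation}

\subsection{The construction of the Green operator}

\begin{proof}[Proof of Lemma \ref{green}]
We drop the index $i$. By the Fredholm alternative, existence and uniqueness follow from the estimate $\|v\|_{H^1}\le C\|a(v,\cdot)\|_{H^{-1}}$ for $v\in H^1_0(\Omega_0)$.

Suppose that no uniform $C$ exists. Then there are admissible domains and media, with $P_\Sigma=0$, and functions $v_j$ with $\|v_j\|_{H^1}=1$ and $\|a(v_j,\cdot)\|_{H^{-1}}\to0$. We pass to a subsequence with the following properties. The local graphs describing the boundaries converge uniformly, and define limit sets $\Omega$ and $D$. The Lipschitz matrices converge locally uniformly, and the potentials converge weakly$^*$. The functions $v_j$ converge to some $v$, weakly in $H^1(\R^n)$ and strongly in $L^2$. By $(*)$, the limit set $\Omega_0\setminus\overline D$ is connected.

Taking the real part in $a(v_j,\bar v_j)\to0$, we find $v\ne0$. Taking the imaginary part, we find $v=0$ in $\Omega_0\setminus\Omega_1$. Moreover $v=0$ a.e.\ outside $\Omega_0$, and $\dv(\sigma\nabla v)+qv=0$ in $\Omega_0$. By unique continuation, $v=0$ in $\Omega_0\setminus\overline D$. But then $v$ also solves $\dv(\sigma_D\nabla v)+q_Dv=0$ in all of $\Omega_0$. A second application of unique continuation gives $v=0$, a contradiction. The symmetry of $G$ follows from that of $a$.

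To prove \eqref{data} we argue as in \cite{AdHGS}. The functions $u_1=G_1F$ and $u_2=G_2F'$ solve the homogeneous equations in $\Omega$, and their traces have compact support in $\Sigma$. Their Cauchy data $X_i\in\CC_i$ satisfy $\|X_1\|_{\mathcal H}\le C\|F\|$ and $\|X_2\|_{\mathcal H}\le C\|F'\|$. On $\mathcal H$ define $[(\phi,g),(\phi',g')]=\langle g',\phi\rangle-\langle g,\phi'\rangle$. Since the coefficients agree outside $\Omega$,
\[
f(F,F')=a_2(u_1,u_2)-a_1(u_1,u_2)=[X_1,X_2].
\]
By Green's identity, $[Y,X_2]=0$ for every $Y\in\CC_2$. Therefore
\[
|f(F,F')|\le\inf_{Y\in\CC_2}\|X_1-Y\|_{\mathcal H}\|X_2\|_{\mathcal H}\le C\epsilon\|F\|\|F'\|.\qedhere
\]
\end{proof}

\subsection{Upper bound for $f$}

We need a three spheres inequality whose exponent is accurate in thin annuli.

\begin{lemma}\label{three}
Let $A$ be as in \eqref{frequency}. Let $0<b\le t_1<t_2<t_3\le2t_1$ and $t_3+b\le t_*$. If $\dv(A\nabla v)=0$ in $B_{t_3+b}$, then
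\[
\|v\|_{L^2(B_{t_2})}\le C\Big(\frac{t_3}b\Big)^{1/2}\|v\|_{L^2(B_{t_1+b})}^{\vartheta}\|v\|_{L^2(B_{t_3+b})}^{1-\vartheta}
\qquad\text{for }\ 0<\vartheta\le e^{-Ct_3}\frac{\log(t_3/t_2)}{\log(t_3/t_1)} .
\]
\end{lemma}

\begin{proof}
We may assume that $v$ is real and nonzero. By \eqref{frequency},
\[
\log\frac{\mathcal I(t_2)}{\mathcal I(t_1)}\le2e^{Ct_3}\mathcal N(t_2)\log\frac{t_2}{t_1}+C,\qquad
\log\frac{\mathcal I(t_3)}{\mathcal I(t_2)}\ge2e^{-Ct_3}\mathcal N(t_2)\log\frac{t_3}{t_2}-C .
\]
If $\vartheta\le e^{-2Ct_3}\log(t_3/t_2)/\log(t_3/t_1)$, these inequalities give $\mathcal I(t_2)\le C\,\mathcal I(t_1)^\vartheta\mathcal I(t_3)^{1-\vartheta}$. Also, $e^{Ct}\mathcal I(t)$ is nondecreasing. Hence $\int_{B_t}v^2\le Ct^n\mathcal I(t)$ and $bt^{n-1}\mathcal I(t)\le C\int_{B_{t+b}}v^2$, and the lemma follows.
\end{proof}

Let $\mathcal S$ be the space of solutions $u\in H^1_{loc}(\G)\cap L^2(\G)$ of $\dv(\sigma_b\nabla u)+q_bu=0$ in $\G$.

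\begin{lemma}\label{propagation}
Let the media be in local position. There are $\bar r,c,C>0$ such that, if $0<r\le\bar r$ and $Kd\le r$, then $U_r\subset\G$ and
\begin{equation}\label{additive}
\|u\|_{L^2(U_r)}\le C\big(\lambda\|u\|_{L^2(B^\sharp)}+\lambda^{-cr}\|u/\mu_r\|_{L^2(\G)}\big)
\qquad\text{for all }u\in\mathcal S,\ \lambda\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Normalize $\|u/\mu_r\|_{L^2(\G)}=1$. By (L1) and (L2),
\begin{equation}\label{paraboloid}
\{x\in B_\rho:\ x_n>r+K|x|^{1+\alpha}\}\subset\G .
\end{equation}
Solve the background equation in a small ball $B_{2\rho'}\subset B_\rho$ with boundary value $1$, and multiply the solution by a constant. By the standard $L^\infty$ and interior gradient estimates, we obtain a solution $w$ with $w(0)=1$, $1/2\le w\le2$ and $|\nabla w|\le C$ in $B_{\rho'}$. Then $v=u/w$ solves $\dv(A\nabla v)=0$ in $\G\cap B_{\rho'}$, where $A=w^2\sigma_b$ is Lipschitz and $A(0)=I$.

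\medskip\noindent\textbf{First step (the chain of balls).}
Let $\zeta_*>0$ be a small constant, to be fixed below. Define $\bar r$ by $(2\bar r)^{\alpha/3}=\zeta_*$, and let $j_*\ge0$ be the integer with $\bar r\le2^{j_*}r<2\bar r$. For $0\le j\le j_*$ set
\[
\ell_j=2^jr,\qquad \zeta_j=\ell_j^{\alpha/3}+\zeta_*2^{-j},\qquad R_j=\frac{\ell_j}{\zeta_j},\qquad z_j=(r+\ell_j+R_j)e_n,
\]
and $\mathcal B_j=B_{R_j}(z_j)$. The radii $R_j$ increase with $j$, and $R_j\le\ell_j^{1-\alpha/3}$. Since $(1-\alpha/3)(1+\alpha)\ge1+\alpha/3$, we have
\begin{equation}\label{chain}
R_j\le\zeta_j\le2\zeta_*,\qquad R_j^2\le R_j^{1+\alpha}\le\zeta_j\ell_j,\qquad\sum_j\zeta_j\le C .
\end{equation}
The lowest point of $\mathcal B_j$ is $(r+\ell_j)e_n$. It follows that $U_r\subset\mathcal B_0$, and that $B_{R_j-\ell_j}(z_j)\subset\mathcal B_{j+1}$ for $j<j_*$.

\medskip\noindent\textbf{Second step (one link of the chain).}
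Fix $j$, omit it from the notation, and put $b=C_0\zeta\ell$. We take $C_0$ large, independently of $\zeta_*$, and then $\zeta_*$ small. The points of $B_{R+\ell-b}(z)$ satisfy $|x|\le3R$ and $x_n>r+b$. By \eqref{paraboloid} and \eqref{chain},
\begin{equation}\label{inside}
B_{R+\ell-b}(z)\subset\G\cap B_{3R}\subset \G\cap B_{\rho'} .
\end{equation}
Moreover $A(z)=I+O(R)$. Hence, for $t\le2R$, the ellipsoid $\mathcal E_t=z+A(z)^{1/2}B_t$ lies between $B_{t-b}(z)$ and $B_{t+b}(z)$. For $j<j_*$ choose
\[
t_1=R-\ell-2b,\qquad t_2=R+b,\qquad t_3=R+\ell-3b .
\]
Then $\mathcal E_{t_1+b}\subset\mathcal B_{j+1}$, $\mathcal B_j\subset\mathcal E_{t_2}$ and $\mathcal E_{t_3+b}\subset B_{R+\ell-b}(z)$. Furthermore,
\[
e^{-Ct_3}\frac{\log(t_3/t_2)}{\log(t_3/t_1)}\ge e^{-Ct_3}\,\frac{t_1}{t_3}\cdot\frac{\ell-4b}{2\ell-b}\ge\frac12(1-C_0'\zeta_j)=:\vartheta_j ,
\]
with $C_0'$ independent of $\zeta_*$. We now fix $\zeta_*$ so small that also $C_0'\zeta_j\le1/2$.

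We have $t_3/b\le C\zeta_j^{-2}\le C4^j$ and $R_j/r\le C4^j$. By the normalization of $u$, the $L^2$ norm of $v$ on $\G\cap B_{3R_j}$ is at most $C4^{j(s+3)}$. Lemma \ref{three}, applied in the affine coordinates in which the $\mathcal E_t$ are balls, gives
\begin{equation}\label{link}
\|v\|_{L^2(\mathcal B_j)}\le C^{j+1}\|v\|_{L^2(\mathcal B_{j+1})}^{\vartheta_j}.
\end{equation}

\medskip\noindent\textbf{Third step (iteration).}
Since $\vartheta_j\le1/2$ and $\sum(j+1)2^{-j}<\infty$, iterating \eqref{link} yields
\[
\|u\|_{L^2(U_r)}\le C\|u\|_{L^2(\mathcal B_{j_*})}^{\Theta},\qquad\Theta=2^{-j_*}\prod_{j<j_*}(1-C_0'\zeta_j).
\]
By \eqref{chain} the product is bounded from below, so that $cr\le\Theta\le Cr$.

Consider the union of $\mathcal B_{j_*}$, the segment from $z_{j_*}$ to $\frac\rho2e_n$, and the path in (L4). It is connected. By \eqref{paraboloid}, \eqref{inside} and $K\rho^\alpha\le1/2$, its distance from $\p\G$ is bounded from below. Since $\|u\|_{L^2(\G)}\le Cr^{-s-3}$, estimate \eqref{interior} gives
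\[
\|u\|_{L^2(\mathcal B_{j_*})}\le Cr^{-s-3}\|u\|_{L^2(B^\sharp)}^{\vartheta_*}.
\]
The factor $(Cr^{-s-3})^\Theta$ is bounded, because $\Theta\le Cr$. Removing the normalization, we obtain
\[
\|u\|_{L^2(U_r)}\le C\|u\|_{L^2(B^\sharp)}^{\theta}\|u/\mu_r\|_{L^2(\G)}^{1-\theta},\qquad\theta=\vartheta_*\Theta\in[cr,1).
\]
Finally, $x^\theta y^{1-\theta}\le\lambda x+\lambda^{-\theta}y$ for $x,y\ge0$ and $\lambda\ge1$. This gives \eqref{additive}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Let $F\in L^2(U_r)$ with $\|F\|\le1$, and let $\lambda\ge1$. By \eqref{additive} and the Hahn--Banach theorem, there are $F_0\in L^2(B^\sharp)$ and $F_*\in L^2(\G)$ such that
\[
\|F_0\|\le C\lambda,\qquad\|\mu_rF_*\|\le C\lambda^{-cr},\qquad\langle F,u\rangle=\langle F_0+F_*,u\rangle\quad\text{for all }u\in\mathcal S .
\]
Every function in the range of $G_1-G_2$ restricts to an element of $\mathcal S$. Hence $F-F_*$ may be replaced by $F_0$ in either argument of the symmetric form $f$. Decomposing $F'$ in the same way, we get
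\[
f(F,F')=f(F_0,F_0')+f(F_*,F')+f(F,F_*')-f(F_*,F_*').
\]
Since $\mu_r\le C$ on $U_r$, estimate \eqref{data} gives $m_r\le C(\lambda^2\epsilon+M\lambda^{-cr})$. Choose $\lambda=(M/\epsilon)^{1/3}$. Then $\lambda^2\epsilon=M/\lambda\le M\lambda^{-cr}$, and the proposition follows.
\end{proof}

\subsection{Lower bound for $f$}

In this subsection the media are in local position, and we write
\[
\omega=d^{1-1/s},\qquad\Phi_i(x)=x+\varphi_i(x')e_n,\qquad\|u\|_R=\|\nabla u\|_{L^2(B_R)}+R^{-1}\|u\|_{L^2(B_R)} .
\]
The interpolation inequality $\|\nabla\psi\|_\infty\le C\|\psi\|_\infty^{1-1/s}\|\psi\|_{C^{k,\alpha}}^{1/s}$ and (L2) give
\begin{equation}\label{gradpsi}
|\nabla\psi|\le C\omega\quad\text{in }B'_\rho .
\end{equation}
For a positive definite $(n-1)\times(n-1)$ matrix $Q$, let $\sigma^Q$ be equal to $I$ for $x_n>0$ and to $\diag(Q,1)$ for $x_n<0$.

The first lemma flattens both interfaces and puts the interior equations in a normal form.

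\begin{lemma}\label{normal}
There are $\rho_1,d_0\in(0,1)$ such that, if $d\le d_0$, one can find
\begin{itemize}
\item uniformly bi-Lipschitz maps $\Psi_i$ from $B_{\rho_1}$ into $B_\rho$, and uniformly Lipschitz functions $g_i:B_{\rho_1}\to[1/2,2]$, with $\Psi_i=\Phi_i$ and $g_i=1$ for $x_n\ge0$;
\item a polynomial $\Gamma(x)$ of degree at most $k-1$, with values in the real symmetric $(n-1)\times(n-1)$ matrices and uniformly bounded coefficients, with $|\Gamma(0)-(Q_1-Q_2)|\le C\omega$;
\end{itemize}
for which the forms $b_i(u,v)=a_i\big((g_iu)\circ\Psi_i^{-1},(g_iv)\circ\Psi_i^{-1}\big)$ satisfy
\begin{align}
\Big|b_i(u,v)-\int\sigma^{Q_i}\nabla u\cdot\nabla v\Big|&\le C(R^\alpha+\omega)\|u\|_R\|v\|_R,\label{form1}\\
\Big|(b_1-b_2)(u,v)-\int_{x_n<0}\Gamma\nabla'u\cdot\nabla'v\Big|&\le C(R^{s-1}+\omega)\|u\|_R\|v\|_R\label{form2}
\end{align}
for all $R\le\rho_1$, $u\in H^1(B_R)$ and $v\in H^1_0(B_R)$.
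\end{lemma}

\begin{proof}
We estimate the contributions of the two half-spaces separately. The map $\Phi_i$ has Jacobian one. It transforms a leading coefficient $\sigma$ into $(D\Phi_i)^{-1}(\sigma\circ\Phi_i)(D\Phi_i)^{-t}$. By \eqref{gradpsi} and $d\le\omega$,
\[
D\Phi_i=I+O(|x|^\alpha+\omega),\qquad|\Phi_1-\Phi_2|+|D\Phi_1-D\Phi_2|\le C\omega .
\]

\noindent\textbf{The upper half-space.}
Since $\sigma_b$ is Lipschitz, the two transformed matrices equal $I+O(|x|^\alpha+\omega)$, and they differ by $O(\omega)$. The zero order terms are at most $CR^2\|u\|_R\|v\|_R$, which suffices for \eqref{form1}. For \eqref{form2}, put
\[
W(x)=\int_0^{x_n}(q_b\circ\Phi_1-q_b\circ\Phi_2)(x',t)\,dt .
\]
This is the difference of the integrals of $q_b(x',\cdot)$ over two intervals whose endpoints differ by at most $Kd$. So $|W|\le Cd$. Since $W=0$ on $\{x_n=0\}$,
\begin{equation}\label{potential}
\Big|\int_{x_n>0}(q_b\circ\Phi_1-q_b\circ\Phi_2)uv\Big|=\Big|\int_{x_n>0}W\p_n(uv)\Big|\le Cd\,\|u\|_R\|v\|_R .
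\end{equation}

\noindent\textbf{The lower half-space in case (a).}
Fix $i$, and let $S,V$ be the transforms of $S_i,V_i$ under $\Phi_i$. Then $S$ is bounded in $C^{k-1,\alpha}$, and $S(0)=S_i(0)+O(\omega)$. Let $S^*$ be the Taylor polynomial of $S$ of degree $k-1$ at the origin. Let $V^*$ be that of $V$ of degree $k-3$, with $V^*=0$ if $k\le2$. Then
\begin{equation}\label{taylor}
|S-S^*|+R^2|V-V^*|\le CR^{s-1}\quad\text{in }B_R .
\end{equation}
By the Cauchy--Kovalevskaya theorem we solve, in this order, the noncharacteristic problems
\[
\begin{array}{lll}
\dv(S^*\nabla g)+V^*g=0,&\quad g=1,\ \ \p_ng=0&\text{on }x_n=0,\\[2pt]
\dv(g^2S^*\nabla y_n)=0,&\quad y_n=0,\ \ S^*_{nn}\p_ny_n=1&\text{on }x_n=0,\\[2pt]
S^*\nabla y_n\cdot\nabla y_l=0,&\quad y_l=x_l&\text{on }x_n=0,\quad l<n .
\end{array}
\]
The polynomials have bounded coefficients, and $S^*(0)$ is uniformly elliptic. So the solutions are analytic, with uniform bounds, in a uniform neighbourhood of the origin. In a smaller uniform neighbourhood, $1/2\le g\le2$, and $Y=(y_1,\dots,y_n)$ is a diffeomorphism which fixes the points of $\{x_n=0\}$ and preserves its two sides. For $x_n\le0$ we set $\Psi_i=\Phi_i\circ Y^{-1}$ and $g_i=g\circ Y^{-1}$.

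Put $\tilde u=g\,(u\circ Y)$ and $\tilde v=g\,(v\circ Y)$. Integrate by parts, using the equation for $g$ and the fact that $\nabla g=0$ on $\{x_n=0\}$. After changing variables we obtain
\[
\int_{x_n<0}S^*\nabla\tilde u\cdot\nabla\tilde v-V^*\tilde u\tilde v=\int_{x_n<0}S^\circ\nabla u\cdot\nabla v,\qquad
S^\circ=\frac{g^2\,DY\,S^*DY^t}{\det DY}\circ Y^{-1}.
\]
The third equation gives $S^\circ_{ln}=0$ for $l<n$. The second then gives $\p_nS^\circ_{nn}=0$. On $\{x_n=0\}$,
\[
\nabla y_n=\frac{e_n}{S^*_{nn}},\qquad\nabla y_l=e_l-\frac{S^*_{ln}}{S^*_{nn}}e_n,\qquad\det DY=\frac1{S^*_{nn}} .
\]
Thus, on this hyperplane, $S^\circ_{nn}=1$ and $S^\circ_{lm}=S^*_{nn}S^*_{lm}-S^*_{ln}S^*_{mn}$ for $l,m<n$. We conclude that $S^\circ=\diag(\gamma_i,1)$, where $\gamma_i$ is analytic with uniform bounds and $\gamma_i(0)=Q_i+O(\omega)$.

By \eqref{taylor}, replacing $S^*,V^*$ by $S,V$ changes the form by at most $CR^{s-1}\|u\|_R\|v\|_R$. Let $\Gamma$ be the Taylor polynomial of $\gamma_1-\gamma_2$ of degree $k-1$. The remainder is $O(R^k)$, and $R^k\le R^{s-1}\le R^\alpha$. Both estimates follow.

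\medskip\noindent\textbf{The lower half-space in case (b).}
Here $Q_1=Q_2$. For both indices we use the preceding construction with $S^*=S_1(0)$ and $V^*=0$. Then $g=1$, the map $Y$ is linear and independent of $i$, and $S^\circ=\diag(Q_1,1)$. We take $\Gamma=0$. Since $(S_1,V_1)=(S_2,V_2)$, the argument for the upper half-space, including \eqref{potential}, applies before composing with $Y$. It gives \eqref{form1} and \eqref{form2}.
\end{proof}

The second lemma concerns the limit problem. Let $L^2_c$ be the space of compactly supported functions in $L^2(\R^n)$. For $F\in L^2_c$, let $H_iF$ be the unique solution of
\[
-\dv(\sigma^{Q_i}\nabla u)=F\quad\text{in }\R^n,\qquad u\in L^{2n/(n-2)},\quad\nabla u\in L^2 .
\]

\begin{lemma}\label{rigid}
Let $Q_1,Q_2$ be positive definite, with $Q_1\ne I$. Let $\bar d\in\R$, and let $\bar\Gamma$ be a polynomial with values in the symmetric $(n-1)\times(n-1)$ matrices. Let $Z:L^2_c\to H^1_{loc}(\R^n)$ be linear and symmetric, and such that $\|ZF\|_{L^2(B_R)}$ grows at most polynomially in $R$ for each $F$. Suppose that
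\begin{align}
\int\sigma^{Q_1}\nabla ZF\cdot\nabla\phi&=-\int_{x_n<0}\bar\Gamma\,\nabla'H_2F\cdot\nabla'\phi&&\text{for }F\in L^2_c,\ \phi\in C_c^\infty(\R^n),\label{limit1}\\
ZF&=\bar d\,(\p_nH_1F-H_1\p_nF)\ \text{ in }U_1&&\text{for }F\in C^\infty_c(U_1).\label{limit2}
\end{align}
Then $\bar\Gamma=0$, $\bar d=0$ and $Z=0$.
\end{lemma}

\begin{proof}
Let $F\in C^\infty_c(U_1)$. For $\xi\in\R^{n-1}\setminus\{0\}$ put
\[
p_i(\xi)=\sqrt{Q_i\xi\cdot\xi},\qquad\varrho_i=\frac{|\xi|-p_i}{|\xi|+p_i},\qquad F^\flat(\xi)=\int e^{-\ii y'\cdot\xi-|\xi|y_n}F(y)\,dy .
\]
Denote by a hat the Fourier transform in $x'$. Solving the resulting ordinary differential equation, we find
\[
\widehat{H_iF}(\xi,t)=
\begin{cases}
\displaystyle\frac1{2|\xi|}\int e^{-|\xi||t-y_n|}\hat F(\xi,y_n)\,dy_n+\frac{\varrho_i}{2|\xi|}e^{-|\xi|t}F^\flat,&t>0,\\[8pt]
\displaystyle\frac{e^{p_it}}{|\xi|+p_i}F^\flat,&t<0 .
\end{cases}
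\]
Both sides of \eqref{limit2} are harmonic in the upper half-space, so they agree there. Since $(\p_nF)^\flat=|\xi|F^\flat$, it follows that
\begin{equation}\label{trace}
\widehat{ZF}(\xi,0)=-\bar d\,\varrho_1(\xi)F^\flat(\xi).
\end{equation}

For $\chi\in C_c^\infty(\R^{n-1}\setminus\{0\})$ define
\[
\phi(x)=\int\chi(\xi)e^{-\ii x'\cdot\xi-|\xi|x_n}d\xi\quad(x_n\ge0),\qquad
\phi(x)=\int\chi(\xi)e^{-\ii x'\cdot\xi+p_1x_n}d\xi\quad(x_n\le0).
\]
This function is continuous, and it decays rapidly, with its derivatives, in each half-space. By Caccioppoli's inequality, $\|\nabla ZF\|_{L^2(B_R)}$ grows at most polynomially. Hence $\phi$ is admissible in \eqref{limit1}. It solves $\dv(\sigma^{Q_1}\nabla\phi)=0$ in each half-space, so the left-hand side of \eqref{limit1} equals $\int\chi\,(|\xi|+p_1)\widehat{ZF}(\xi,0)\,d\xi$. Since $\chi$ is arbitrary, \eqref{trace} gives
\begin{equation}\label{symbol}
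\bar d\,(|\xi|-p_1)F^\flat=\int_{-\infty}^0e^{p_1t}\,\xi\cdot\bar\Gamma(\ii\nabla_\xi,t)\Big[\frac{\xi\,e^{p_2t}}{|\xi|+p_2}F^\flat\Big]dt,\qquad\xi\ne0 .
\end{equation}

Both sides of \eqref{symbol} are differential operators in $\xi$ applied to $F^\flat$. If $F$ is radial about $3e_n$ and has integral one, then $F^\flat=e^{-3|\xi|}$ by the mean value property. Taking tangential derivatives of $F$, we obtain $e^{-3|\xi|}$ times an arbitrary polynomial. Therefore the two differential operators have the same coefficients.

Suppose that $\bar\Gamma\neq0$. Write $\bar\Gamma=\sum\Gamma_{\beta j}\,x'^\beta x_n^j$, and let $\beta$ have maximal length among the multi-indices which occur. The coefficient of $(\ii\nabla_\xi)^\beta$ on the right of \eqref{symbol} is
\[
\sum_{j\ge0}\frac{(-1)^jj!\;\Gamma_{\beta j}\xi\cdot\xi}{(|\xi|+p_2)(p_1+p_2)^{j+1}} .
\]
Its $j$-th term is homogeneous of degree $-j$. The corresponding coefficient on the left is either zero or homogeneous of degree one. Hence every term vanishes. By symmetry $\Gamma_{\beta j}=0$ for all $j$, contrary to the choice of $\beta$. So $\bar\Gamma=0$. Since $Q_1\ne I$, identity \eqref{symbol} now gives $\bar d=0$.

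For every $F\in L^2_c$, the function $v=ZF$ thus solves $\dv(\sigma^{Q_1}\nabla v)=0$ in $\R^n$. If such a solution vanishes in $U_1$, it vanishes in the upper half-space. It then solves the equation with constant matrix $\diag(Q_1,1)$ in all of $\R^n$, and is zero by analyticity. By \eqref{limit2}, this shows that $ZF=0$ for $F\in C_c^\infty(U_1)$. By the symmetry of $Z$, every $ZF$ with $F\in L^2_c$ vanishes in $U_1$, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Suppose that the statement is false. Then there is a sequence of pairs of media in local position, with fixed constants, and of numbers $h$, such that
\begin{equation}\label{sequence}
h\to0,\qquad\frac dh\to0,\qquad\frac{d/h+|Q_1-Q_2|}{h^{s-1}+\omega}\to\infty,\qquad\sup_{h\le r\le\bar r}\frac{m_r}{M_r+r^{s+1}}\to0 .
\end{equation}
We omit the index of the sequence and pass to subsequences freely.

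\medskip\noindent\textbf{First step (choice of the scale).}
Define $T_i:L^2(\Omega_0)\to L^2(B_{\rho_1})$ by $T_iu=(u\circ\Psi_i)/g_i$, and put $\tilde G_i=T_iG_iT_i^t$. These operators are symmetric, and $b_i(\tilde G_iF,v)=\langle F,v\rangle$ for $v\in H^1_0(B_{\rho_1})$. By Lemma \ref{green} and the Sobolev inequality,
\begin{equation}\label{energy}
\|\nabla\tilde G_iF\|_{L^2(B_{\rho_1})}+\|\tilde G_iF\|_{L^{2n/(n-2)}(B_{\rho_1})}\le C\|F\|_{L^{2n/(n+2)}}\le CR\|F\|,\qquad F\in L^2(B_R).
\end{equation}
Denote by $\|\cdot\|_{(R)}$ the operator norm from $L^2(B_R)$ to $L^2(B_R)$. For $h\le R\le\rho_1$ set
\[
\kappa(R)=R^{-2}\|\tilde G_1-\tilde G_2\|_{(R)}+\sup_{B_R}|\Gamma|+\frac dR .
\]
By \eqref{energy}, $\kappa(R)\le C$. By \eqref{sequence} and the estimate for $\Gamma(0)$, we have $\kappa(h)/(h^{s-1}+\omega)\to\infty$.

Choose $r\in[h,\rho_1]$ at which $R^{-s}\kappa(R)$ is at least half of its supremum, and write $\kappa=\kappa(r)$. Since $\kappa\ge\frac12(r/h)^s\kappa(h)$, we obtain
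\begin{equation}\label{scale}
\frac{\kappa}{r^{s-1}+\omega}\to\infty,\qquad\qquad\kappa(R)\le2\Big(\frac Rr\Big)^s\kappa\quad\text{for }r\le R\le\rho_1 .
\end{equation}
As $\kappa$ is bounded, $r\to0$.

\medskip\noindent\textbf{Second step (the weighted norm).}
Let $r\le R\le\rho_1/3$ and $F,F'\in L^2(\G\cap B_R)$. The functions $F_i=F\circ\Phi_i$ and $F_i'=F'\circ\Phi_i$ are supported in the upper half of $B_{3R}$, and $T_i^tF_i=F$, $T_i^tF_i'=F'$. Therefore
\begin{equation}\label{split}
\begin{split}
f(F,F')&=\langle\tilde G_1F_1,F_1'\rangle-\langle\tilde G_2F_2,F_2'\rangle\\
&=\langle(\tilde G_1-\tilde G_2)F_2,F_2'\rangle+\langle F_1-F_2,\tilde G_1F_1'\rangle+\langle F_1'-F_2',\tilde G_1F_2\rangle .
\end{split}
\end{equation}
For $u\in H^1(B_{3R})$, integration along vertical segments gives
\[
|\langle F_1-F_2,u\rangle|=|\langle F,u\circ\Phi_1^{-1}-u\circ\Phi_2^{-1}\rangle|\le Kd\,\|F\|\,\|\p_nu\|_{L^2(B_{3R})}.
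\]
Together with \eqref{energy}, this yields $|f(F,F')|\le CR^2\kappa(3R)\|F\|\|F'\|$. By \eqref{scale},
\begin{equation}\label{growth}
|f(F,F')|\le C\kappa r^2(R/r)^{s+2}\|F\|\|F'\| .
\end{equation}
This estimate also holds for $R>\rho_1/3$, because $f$ is bounded on $L^2\times L^2$ and $\kappa r^{-s}\ge1$.

If $\|\mu_rF\|\le1$, we can write $F=\sum_{l\ge0}F^{(l)}$, with $F^{(l)}$ supported in $B_{2^lr}$ and $\|F^{(l)}\|\le C2^{-l(s+3)}$. Decomposing $F'$ in the same way and summing \eqref{growth}, we get $M_r\le C\kappa r^2$. Also $r^{s+1}\le\kappa r^2$. The last relation in \eqref{sequence} now gives
\begin{equation}\label{small}
\frac{m_r}{\kappa r^2}\to0 .
\end{equation}

\medskip\noindent\textbf{Third step (compactness).}
We rescale by setting
\[
G_i^rF(x)=r^{-2}\tilde G_i[F(\cdot/r)](rx),\qquad b_i^r(u,v)=r^{2-n}b_i\big(u(\cdot/r),v(\cdot/r)\big),
\]
\[
Z^r=\kappa^{-1}(G_1^r-G_2^r),\qquad\Gamma^r(x)=\kappa^{-1}\Gamma(rx).
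\]
Then $b_i^r(G_i^rF,v)=\langle F,v\rangle$. By the definition of $\kappa$ and by \eqref{scale},
\begin{equation}\label{one}
\|Z^r\|_{(1)}+\sup_{B_1}|\Gamma^r|+\frac d{r\kappa}=1,\qquad\|Z^r\|_{(R)}\le2R^{s+2}\quad\text{for }1\le R\le\rho_1/r .
\end{equation}
We may assume that $\Gamma^r\to\bar\Gamma$, that $\psi(0)/(r\kappa)\to\bar d$, and that the matrices $Q_i$ converge. We denote their limits again by $Q_i$. They are positive definite, and $Q_1\ne I$ by (L3).

Estimate \eqref{energy} is invariant under the rescaling. By \eqref{form1} and uniqueness for the limit equation, $G_i^rF\to H_iF$ weakly in $H^1_{loc}$ for every $F\in L^2_c$. Next, $b_1^r(Z^rF,v)=\kappa^{-1}(b_2^r-b_1^r)(G_2^rF,v)$. Fix $R\ge1$. By \eqref{form2} and \eqref{scale}, for $F\in L^2(B_R)$ and $v\in H^1_0(B_{2R})$,
\begin{equation}\label{Zeq}
b_1^r(Z^rF,v)=-\int_{x_n<0}\Gamma^r\nabla'G_2^rF\cdot\nabla'v+o(1)\|F\|\|v\|_{H^1}.
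\end{equation}
The forms $b_1^r$ are uniformly elliptic and have uniformly bounded coefficients. By \eqref{one}, \eqref{Zeq} and Caccioppoli's inequality, the operators $Z^r:L^2(B_R)\to H^1(B_R)$ are uniformly bounded.

Let $\Pi$ be the orthogonal projection of $L^2(B_R)$ onto the span of the first $l$ real Neumann eigenfunctions of the ball. Then $\|(1-\Pi)Z^r\|_{(R)}\to0$ as $l\to\infty$, uniformly along the sequence. By symmetry the same is true of $\|Z^r(1-\Pi)\|_{(R)}$. Hence the sequence $Z^r$ is precompact in the norm $\|\cdot\|_{(R)}$.

By a diagonal argument, $Z^r$ converges in each of these norms to a symmetric operator $Z:L^2_c\to H^1_{loc}$. It satisfies $\|Z\|_{(R)}\le2R^{s+2}$ for $R\ge1$, equation \eqref{limit1}, and
\begin{equation}\label{nontrivial}
\|Z\|_{(1)}+\sup_{B_1}|\bar\Gamma|+|\bar d|=1 .
\end{equation}

\medskip\noindent\textbf{Fourth step (conclusion).}
Let $F,F'\in C_c^\infty(U_1)$. Apply \eqref{split} to $F(\cdot/r)$ and $F'(\cdot/r)$, and divide by $\kappa r^{n+2}$. The left-hand side tends to zero by \eqref{small}. Put $F_i^r(x)=F(x+r^{-1}\varphi_i(rx')e_n)$, and define $F_i'^{\,r}$ in the same way. The right-hand side is
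\[
\langle Z^rF_2^r,F_2'^{\,r}\rangle+\Big\langle\frac{F_1^r-F_2^r}\kappa,G_1^rF_1'^{\,r}\Big\rangle+\Big\langle\frac{F_1'^{\,r}-F_2'^{\,r}}\kappa,G_1^rF_2^r\Big\rangle .
\]
Since $r\to0$ and $d/r\to0$, we have $F_i^r\to F$ uniformly. By \eqref{gradpsi} and \eqref{scale},
\[
\frac{\psi(rx')}{r\kappa}=\frac{\psi(0)}{r\kappa}+O\Big(\frac{\omega|x'|}\kappa\Big)\to\bar d\qquad\text{locally uniformly}.
\]
Hence $(F_1^r-F_2^r)/\kappa\to\bar d\,\p_nF$ uniformly, and likewise for $F'$. In the limit,
\[
\langle ZF,F'\rangle+\bar d\,\langle\p_nF,H_1F'\rangle+\bar d\,\langle\p_nF',H_1F\rangle=0,
\]
which is \eqref{limit2}. Lemma \ref{rigid} now contradicts \eqref{nontrivial}.
\end{proof}

\section{The optimality of the exponent}\label{S5}

\begin{proof}[Proof of Theorem \ref{thmopt}]
For an integer $m\ge2$ and $|y|=1$, let $\beta_m(y)=\frac14m^{-s}\operatorname{Re}(y_1+\ii y_2)^m$, and define
\[
D_\pm=\big\{ty:\ |y|=1,\ 0\le t<\tfrac12\pm\beta_m(y)\big\}\subset B_{3/4}.
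\]
The derivatives of $\beta_m$ of order $j$ are $O(m^{j-s})$. By interpolation, $\beta_m$ is bounded in $C^{k,\alpha}$, so $D_\pm$ satisfy iii) uniformly in $m$. Their boundaries are uniformly Lipschitz radial graphs, and their radial gap in the direction $e_1$ is $\frac12m^{-s}$. Hence
\begin{equation}\label{gap}
d_H(\p D_+,\p D_-)\ge cm^{-s}.
\end{equation}
Let $\mathcal R_\theta$ be the rotation by the angle $\theta$ in the $(x_1,x_2)$-plane. Then $\mathcal R_{2\pi/m}D_+=D_+$ and $\mathcal R_{\pi/m}D_+=D_-$. Let $\Lambda_\pm$ be the Dirichlet-to-Neumann maps on $\p B_1$ for the conductivities $1+\chi_{D_\pm}$, and let $\Lambda_0$ be that of the Laplacian.

Suppose first that $\phi$ and $\phi'$ are sums of spherical harmonics of degree less than $m/2$. Then
\[
\theta\mapsto\langle\Lambda_+(\phi\circ\mathcal R_\theta),\phi'\circ\mathcal R_\theta\rangle
\]
is a trigonometric polynomial of degree less than $m$. It has period $2\pi/m$, so it is constant. Comparing its values at $0$ and $\pi/m$, we find
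\begin{equation}\label{low}
\langle(\Lambda_+-\Lambda_-)\phi,\phi'\rangle=0 .
\end{equation}

For arbitrary $\phi$, let $u_\phi$ be its harmonic extension, and let $u_\phi^\pm$ be the solution with the same trace for the conductivity $1+\chi_{D_\pm}$. The weak formulations give
\[
\langle(\Lambda_\pm-\Lambda_0)\phi,\phi'\rangle=\int_{D_\pm}\nabla u^\pm_\phi\cdot\nabla u_{\phi'},\qquad
\|\nabla(u_\phi^\pm-u_\phi)\|_{L^2(B_1)}\le\|\nabla u_\phi\|_{L^2(D_\pm)} .
\]
Therefore
\begin{equation}\label{high}
|\langle(\Lambda_+-\Lambda_-)\phi,\phi'\rangle|\le4\|\nabla u_\phi\|_{L^2(B_{3/4})}\|\nabla u_{\phi'}\|_{L^2(B_{3/4})}.
\end{equation}
If $\phi$ contains only harmonics of degree at least $m/2$, orthogonality and homogeneity give
\[
\|\nabla u_\phi\|_{L^2(B_{3/4})}\le(3/4)^{m/2}\|\nabla u_\phi\|_{L^2(B_1)} .
\]
Split $\phi$ and $\phi'$ into their parts of degree less than $m/2$ and at least $m/2$. By \eqref{low} and \eqref{high},
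\[
\|\Lambda_+-\Lambda_-\|_{H^{1/2}\to H^{-1/2}}\le C(3/4)^{m/2}.
\]
The aperture between the local Cauchy data on any portion $\Sigma$ is at most this norm. Let $m$ be the least integer with $C(3/4)^{m/2}\le\epsilon$. For small $\epsilon$ we have $2\le m\le C|\log\epsilon|$, and \eqref{gap} completes the proof.
\end{proof}

\end{document}
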